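\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Flavor dephasing in a self-interacting gas of neutrinos:\\ exact many-body bounds at all times.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyanovsky and Ho showed that the flavor asymmetry of a free degenerate neutrino gas approaches $\Delta N(0)\cos^2 2\theta$ with a $1/t$ tail. We extend this law to the quantum many-body theory with neutrino--neutrino forward scattering. We use no mean field approximation, isotropy or integrability. The only small parameter is the ratio $\lambda$ of the refractive energy to the spread of the vacuum frequencies. In a large volume, the root mean square deviation from the free asymptotic value obeys a $1/t$ bound up to times of order $e^{1/\lambda}$ dephasing times. This range is optimal among product states. At all later times the deviation is at most of order $\lambda^{-1}e^{-1/(2\lambda)}$, so the asymptotic value is not corrected at any order in $G_F$. The second bound follows from an inequality valid for every initial state and every finite number of particles. We also obtain a lower bound on the many-body equilibration time, and the same dephasing bounds for the inhomogeneous nonlinear kinetic equation.
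\end{abstract}

\maketitle

\section{Introduction}

Neutrinos of different energies oscillate with different frequencies, so a gas prepared in flavor states loses its collective flavor coherence even without collisions. Boyanovsky and Ho \cite{BH} studied this process in free field theory. For two cold Fermi seas they found that the flavor asymmetry tends to $\Delta N(0)\cos^2 2\theta$, and that the remainder falls as $1/t$ after the time $t_s=2k_F/\Delta M^2$. They suggested that these results should persist at low density when the weak interactions are included.

Forward scattering among the neutrinos \cite{pantaleone,sigl} makes the problem nonlinear. In the homogeneous and isotropic mean field theory, Raffelt and Tamborra \cite{RT} found a density threshold for synchronization, numerically and by a heuristic self-consistency argument (see also \cite{AM}). That model is integrable \cite{pehlivan,FR}, and its late time behavior can be inferred from a Lax vector as in BCS theory \cite{YTA}. The method depends on the symmetries of the model. The linear stability of a wide class of its dephased states has recently been analyzed in ref.~\cite{majumder}.

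The mean field approximation is itself under debate. The standard estimates \cite{spohn} justify it only for times of order $\mu^{-1}\ln N$, where $N$ is the number of neutrinos and $\mu=\sqrt2G_FN/V$. Many-body models show flavor evolution on the scales $\sqrt N/\mu$ \cite{FL} or $\mu^{-1}\ln N$ \cite{roggero}. Simulations without the vacuum term indicate that the Hamiltonian with generic directions is not integrable and equilibrates \cite{martin}; for recent work see \cite{carlson}. General equilibration bounds have also been applied to neutrinos \cite{equil}. They control fluctuations about the time average through the overlaps of the initial state with the exact eigenstates. We know of no proof that the law of ref.~\cite{BH} survives in the interacting quantum gas at long times.

\vspace{2mm}
\textbf{Aim of this work:}
\vspace{2mm}

We give such a proof for two flavors and the complete forward scattering Hamiltonian. Since the evolution cannot be solved, we bound it. Neutrinos that move in the same direction feel the same field, whatever their energy. We show that their collective response to an \emph{arbitrary} operator-valued field grows at most logarithmically with the observation time. The field is itself proportional to the response, so at weak coupling this inequality closes.

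\vspace{2mm}
\textbf{Summary of the results:} Let $W$ be the effective width of the spectrum of vacuum frequencies. For an isotropic gas the coupling is $\lambda=2\mu/W$.

\begin{itemize}
\item For the degenerate gas in a large volume, the root mean square (rms) of $\Delta N/\Delta N(0)-\cos^22\theta$ over $[t,2t]$ is at most
\[
\frac{2\sqrt3\,|\sin2\theta|}{Wt\,\{1-\lambda[16+\ln(1+Wt)]\}}
\]
whenever the denominator is positive. The bound extends to general product states. In that class its range $Wt\lesssim e^{1/\lambda}$ is optimal up to a numerical factor.

\item For every initial state, entangled or not, the rms flavor coherence per particle is $\mathcal O(\lambda^{-1}e^{-1/(2\lambda)})$ in a large volume. This holds on every time window of a fixed length, however late. Finite size corrections are explicit.

\item The occupation numbers of the mass eigenstates relax slowly. For a fixed number of beams and $\lambda\ln N$ below a constant, a change of order one takes a time at least of order $N/\mu$.

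\item The dephasing bounds also hold for the inhomogeneous kinetic equation, with spatial variations of any size.
\end{itemize}

Section II introduces the model and its Heisenberg equations. Section III proves the response inequality. Section IV applies it to the flavor asymmetry and shows optimality. Sections V and VI treat the distribution functions and the inhomogeneous gas. Section VII discusses the limits of the results.

\section{The interacting flavor gas}

\subsection{Hamiltonian and charges}

We consider relativistic neutrinos in a volume $V$, on the slow time scales on which particle--antiparticle interference can be neglected \cite{BH}. Forward scattering conserves the total occupation of each momentum mode. Empty and doubly occupied modes are flavor singlets and decouple. Each of the $N$ singly occupied modes carries Pauli operators $\vec\sigma_j$, and in the mass basis \cite{pehlivan,martin}
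\be\label{H}
H=\frac12\sum_j\omega_j\sigma^z_j+\frac\kappa2\sum_{j<k}J_{jk}\,\vec\sigma_j\cdot\vec\sigma_k,
\qquad J_{jk}=1-\mathbf v_j\cdot\mathbf v_k,
\qquad \kappa=\frac{\sqrt2G_F}{V}=\frac\mu N .
\ee
Here $\mathbf v_j$ is the unit velocity and $\omega_j=\Delta M^2/2k_j$. Antineutrinos, written as conjugate doublets, have $\omega_j<0$. No further approximation is made in sections II--V.

Let $\vec\Sigma=\sum_j\vec\sigma_j$, and write $O^\pm=O^x\pm iO^y$ for any vector $\vec O$. The flavor asymmetry is
\[
\Delta N=\cos2\theta\,\langle\Sigma^z\rangle+\sin2\theta\,\langle\Sigma^x\rangle .
\]
The charge $\Sigma^z$ commutes with $H$. If the initial density matrix is flavor diagonal, then $\langle\Sigma^z\rangle=\Delta N(0)\cos2\theta$. The Schwarz inequality then gives
\be\label{asym}
\big|\Delta N(t)-\Delta N(0)\cos^22\theta\big|\le|\sin2\theta|\;C(t),
\qquad C(t)=\langle\Sigma^+\Sigma^-\rangle_t^{1/2}.
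\ee
We call $C$ the flavor coherence. It also controls the quantum fluctuations, since $\langle(\Sigma^x)^2\rangle\le C^2+2N$.

We purify the density matrix with a finite dimensional spectator system. The state is then a unit vector $\Psi(t)=e^{-iHt}\Psi$, and $C(t)=\|\Sigma^-\Psi(t)\|$. For a time interval $I$ we write
\[
\|u\|_I^2=\int_I\|u(t)\|^2dt,\qquad \overline C[I]=\|C\|_I/\sqrt{|I|}.
\]

\subsection{Density of modes and coupling}

Divide the modes into $M$ \emph{bundles}, labeled by $a$. The $N_a$ velocities in bundle $a$ lie within a distance $\alpha$ of a unit vector $\mathbf u_a$. Divide the frequency axis into bins of width $\delta$. This division does not change $H$, and our inequalities hold for every choice of it.

Suppose that $n$ modes of bundle $a$ lie in the bin containing $\omega$. We define
\be
\vec P_a(\omega)=\frac1\delta\sum_{\text{these modes}}\vec\sigma_j,
\qquad g_a(\omega)=\frac{\sqrt{n(n+2)}}\delta .
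\ee
The total spin of the bundle is $\vec\Sigma_a=\int\vec P_a\,d\omega$. For a vector of operators we use the norm $\|\vec O\|=\|\sum_cO^cO^{c\dagger}\|^{1/2}$, which is the operator norm of the row $(O^x,O^y,O^z)$. Addition of angular momenta gives $\|\vec P_a(\omega)\|=g_a(\omega)$.

With $J_{ab}=1-\mathbf u_a\cdot\mathbf u_b\ge0$, the parameters of the gas are
\be\label{param}
\begin{gathered}
\rho_a=\max_\omega g_a,\qquad \rho=\sum_a\rho_a,\qquad W=\max_a\frac1{\rho_a}\int g_a\,d\omega,\\
\lambda=2\kappa\max_b\sum_a\rho_aJ_{ab},\qquad \epsilon=2\delta+7\alpha\mu .
\end{gathered}
\ee
None of them depends on the flavor state. For a large isotropic gas, $\rho$ is the peak value of $dN/d\omega$, $W=N/\rho$ and $\lambda=2\mu/W$. The resolution $\epsilon$ can then be taken arbitrarily small.

\subsection{Time evolution}

The Heisenberg equations $\dot{\vec\sigma}_j=(\omega_j\hat z+\kappa\sum_kJ_{jk}\vec\sigma_k)\times\vec\sigma_j$ give
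\be\label{bloch}
\dot{\vec P}_a=(\omega\hat z+\vec F_a)\times\vec P_a+\vec r_a,
\qquad \vec F_a=\kappa\sum_bJ_{ab}\vec\Sigma_b,
\qquad \|\vec r_a(\omega)\|\le\epsilon\,g_a(\omega).
\ee
To check the last bound, note that mode $j$ contributes to $\delta\,\vec r_a$ the term
\[
(\omega_j-\omega)\,\hat z\times\vec\sigma_j+\kappa\sum_{k\ne j}(J_{jk}-J_{ab(k)})\,\vec\sigma_k\times\vec\sigma_j ,
\]
where $b(k)$ is the bundle of mode $k$. We have $|J_{jk}-J_{ab(k)}|\le2\alpha$, $\|\hat z\times\vec\sigma_j\|=\sqrt2$ and $\|\vec\sigma_k\times\vec\sigma_j\|\le2\sqrt3$. The norm of the term is therefore at most $\sqrt2\,\delta+4\sqrt3\,\alpha\mu\le\epsilon$.

Because $J_{aa}=0$, the field $\vec F_a$ commutes with $\vec P_a$ at equal times. We may therefore write it to the \emph{right} of $\vec P_a$, where it acts directly on the state.

\textbf{Removing the longitudinal field:} A classical field $F_a^z$ could be absorbed in a phase. For an operator we use an auxiliary rotor, in the spirit of slave rotor methods \cite{rotor}. Fix $a$, and adjoin a space with basis $|l\rangle$, $l\in\mathbb Z$, and operators $L|l\rangle=l|l\rangle$ and $Z|l\rangle=|l+1\rangle$. Let all operators evolve with
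\[
H'=H+F_a^zL,
\]
and replace $\Psi$ by $\Psi\otimes|0\rangle$. Since $L$ is conserved, this state evolves exactly as before. Define
\[
\mathbf p=(p_1,p_2,p_3)=\Big(\frac{P_a^-Z}{\sqrt2},\;P_a^z,\;\frac{P_a^+Z^\dagger}{\sqrt2}\Big),
\qquad f=F_a^-Z,
\]
and form the row $\mathbf r$ from $\vec r_a$ in the same way. The commutator $i[F_a^zL,P_a^-Z]=iF_a^zP_a^-Z$ cancels the longitudinal term in (\ref{bloch}). What remains is
\be\label{row}
\dot{\mathbf p}=-i\,\mathbf p\,\big(\omega K+\mathcal F(t)\big)+\mathbf r,
\qquad K=\mathrm{diag}(1,0,-1),
\qquad \mathcal F=\frac1{\sqrt2}\begin{pmatrix}0&-f^\dagger&0\\-f&0&f^\dagger\\0&f&0\end{pmatrix},
\ee
with $\|\mathbf p\|\le g_a$ and $\|\mathbf r\|\le\epsilon g_a$. As $H'$ is a direct sum of finite matrices, these bounded operators are strongly continuous in $t$ and (\ref{row}) holds in the strong sense. The operator $\mathcal F(t)$ is self-adjoint and independent of $\omega$.

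We measure the field by its size in the actual state,
\[
h_a(t)=\|f(t)\Psi\|=\|F_a^-\Psi(t)\| .
\]
The triangle inequality and the definition of $\lambda$ give
\be\label{feedback}
\sum_a2\rho_a\|h_a\|_I\le\lambda X(I),
\qquad\text{where}\quad X(I)=\sum_a\|\Sigma_a^-\Psi(\cdot)\|_I\ \ge\ \|C\|_I .
\ee

\section{Response of a bundle to a quantum field}

We now bound the coherence of a bundle in terms of $h_a$. Only eqn.~(\ref{row}) is used, and the field may be arbitrarily strong. The label $a$ is omitted on $g$ and $h$.

\subsection{A sum rule}

Let $U_\omega(t_1,t_2)$ be the propagator of (\ref{row}), defined by $U_\omega(t,t)=1$ and
\[
\partial_{t_2}U_\omega=-iU_\omega\,(\omega K+\mathcal F(t_2)),
\qquad \partial_{t_1}U_\omega=i(\omega K+\mathcal F(t_1))\,U_\omega .
\]
It is entire in $\omega$ and unitary for real $\omega$. With $\psi_0=(\Psi,0,0)^{\mathsf T}$, we claim that for $t_1<t_2$
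\be\label{sumrule}
\int_{-\infty}^\infty d\omega\,\big\|e^{i\omega(t_2-t_1)}U_\omega(t_1,t_2)\psi_0-\psi_0\big\|^2\le\pi\int_{t_1}^{t_2}h^2dt .
\ee
The right side is the value of the left side in lowest order perturbation theory. The inequality is a relative of the Plancherel identities of nonlinear Fourier analysis \cite{TT,AMT}, and like them it comes from analyticity in a half plane.

The vector $\psi(\tau)=e^{i\omega\tau}U_\omega(t_2-\tau,t_2)\psi_0$ obeys
\[
\partial_\tau\psi=i\omega(1-K)\psi-i\mathcal F\psi,\qquad 1-K=\mathrm{diag}(0,1,2).
\]
Hence $\|\psi\|\le1$ for ${\rm Im}\,\omega\ge0$. The function $\beta(\omega)=1-\langle\psi_0,\psi(t_2-t_1)\rangle$ is therefore bounded in that half plane, with ${\rm Re}\,\beta\ge0$. For real $\omega$ the integrand in (\ref{sumrule}) equals $2\,{\rm Re}\,\beta$. The Poisson formula and monotone convergence give
\be\label{poisson}
\int{\rm Re}\,\beta\,d\omega=\lim_{y\to\infty}\int\frac{y^2\,{\rm Re}\,\beta(\omega)}{\omega^2+y^2}\,d\omega=\pi\lim_{y\to\infty}y\,{\rm Re}\,\beta(iy).
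\ee

Now take $\omega=iy$, and put $\chi=\psi-\psi_0$ and $\zeta=\mathcal F\psi_0$. Only the second component of $\zeta$ is nonzero, and $\|\zeta\|^2=h^2/2$. From $\partial_\tau\chi=-y(1-K)\chi-i\mathcal F\chi-i\zeta$ we obtain
\[
\tfrac12\partial_\tau\|\chi\|^2\le-y\|\chi_2\|^2+\|\zeta\|\,\|\chi_2\|,
\qquad \partial_\tau\langle\psi_0,\chi\rangle=-i\langle\zeta,\chi\rangle .
\]
Since $\chi(0)=0$, integrating the first relation gives $y\|\chi_2\|_{L^2}\le\|\zeta\|_{L^2}$. The second then gives $y|\beta(iy)|\le\|\zeta\|_{L^2}^2=\frac12\int h^2dt$. Inserting this in (\ref{poisson}) proves (\ref{sumrule}).

\subsection{The logarithmic bound}

Consider first any solution of (\ref{row}) with $\mathbf r=0$ and $\|\mathbf p\|\le g$, on an interval $I=[t_1,t_2]$ of length $T$. Define
\be\label{Q}
\phi(\omega,t)=\sqrt2\,e^{i\omega t}p_1(\omega,t)\Psi,
\qquad Q(t,t')=\int d\omega\,e^{-i\omega t}\phi(\omega,t').
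\ee
Thus $Q(t,t')$ is the signal that the bundle would give at time $t$ if the field were turned off at $t'$.

We have $\mathbf p(\tau_2)=\mathbf p(\tau_1)U_\omega(\tau_1,\tau_2)$ and $p_1\Psi=\mathbf p\psi_0$. Eqns.~(\ref{row}) and (\ref{sumrule}) therefore imply
\be\label{incr}
\|\phi\|\le\sqrt2\,g,\qquad \|\dot\phi\|\le gh,\qquad
\int\frac{d\omega}{g^2}\,\|\phi(\omega,\tau_2)-\phi(\omega,\tau_1)\|^2\le2\pi\int_{\tau_1}^{\tau_2}h^2dt .
\ee
Here and below frequency integrals run over the support of $g$. By Plancherel's theorem,
\be\label{planch}
\|Q(\cdot,t')\|_{\mathbb R}\le A\rho_a,
\qquad \|Q(\cdot,t_2)-Q(\cdot,t_1)\|_{\mathbb R}\le2\pi\rho_a\|h\|_I,
\qquad A\equiv\sqrt{4\pi W}.
\ee

We need $Q$ on the diagonal $t=t'$. As in the Rademacher--Menshov inequality \cite{RM}, this costs one logarithm:
\be\label{log}
\|Q(t,t)-Q(t,t_1)\|_I\le2\rho_a\,\ell(T)\,\|h\|_I,
\qquad \ell(T)=5+\ln(1+WT).
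\ee
The coefficient of the logarithm fixes the exponents in our results, so we give the derivation in full.

Extend $\dot\phi$ and $h$ by zero outside $I$, and put $\eta=1/T$. Let $\Theta(t)$ equal $0$ for $t<0$, $1$ on $[0,T]$, and $e^{-\eta(t-T)}$ for $t>T$. On $I$, the function on the left of (\ref{log}) coincides with
\[
Y(t)=\int d\omega\,e^{-i\omega t}\int dt'\,\Theta(t-t')\,\dot\phi(\omega,t').
\]
With the convention $\hat u(x)=\int e^{ixt}u(t)\,dt$, its Fourier transform is
\be\label{Yhat}
\hat Y(\nu)=\int d\omega\;\hat\Theta(\nu-\omega)\,D(\omega,\nu-\omega),
\qquad D(\omega,x)=\int dt\,e^{ixt}\dot\phi(\omega,t).
\ee

The distribution $\dot\Theta+\eta\Theta$ is a unit delta function at $t=0$ plus $\eta$ times the indicator of $[0,T]$. The transform of the second term is bounded by $\min(1,2\eta/|x|)\le\sqrt5\,\eta/\sqrt{x^2+\eta^2}$. Hence $|\hat\Theta|$ lies below a positive superposition of Lorentzians,
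\be\label{mixture}
|\hat\Theta(x)|\le\frac2\pi\int_0^\infty\frac{du}{x^2+\eta^2+u^2}+\frac{\sqrt5\,\eta}{x^2+\eta^2}
\equiv\int\frac{dm(y)}{x^2+y^2}.
\ee

For one Lorentzian, set $B(y)=\rho_a\min(\pi/y,\,W/y^2)$. Then
\be\label{lorentz}
\int\frac{g(\omega)\,d\omega}{(\nu-\omega)^2+y^2}\le B(y),
\qquad \int\frac{d\omega}{g(\omega)}\int\frac{dx}{2\pi}\,\frac{\|D(\omega,x)\|^2}{x^2+y^2}\le B(y)\,\|h\|_I^2 .
\ee
The first inequality follows from $g\le\rho_a$ and $\int g\le\rho_aW$. In the second, the bound with $W/y^2$ follows from Plancherel's theorem and $\|\dot\phi\|\le gh$. For the bound with $\pi/y$ we use the identity
\be
\begin{split}
\int\frac{dx}{2\pi}\frac{\|D\|^2}{x^2+y^2}
&=\iint dt\,dt'\,\frac{e^{-y|t-t'|}}{2y}\,\langle\dot\phi(t),\dot\phi(t')\rangle\\
&=\frac y2\iint_{\tau_1<\tau_2}d\tau_1d\tau_2\;e^{-y(\tau_2-\tau_1)}\,\|\phi(\tau_2)-\phi(\tau_1)\|^2 .
\end{split}
\ee
The last equality is checked by writing the increment as an integral of $\dot\phi$ and integrating over $\tau_1$ and $\tau_2$. Multiply by $1/g\le\rho_a/g^2$, integrate over $\omega$ and use (\ref{incr}). The result is at most $2\pi\rho_a\|h\|_I^2/(2y)$, as required.

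Now apply the Schwarz inequality to (\ref{Yhat}),
\[
\|\hat Y(\nu)\|^2\le\int d\omega\,g\,|\hat\Theta(\nu-\omega)|\ \int\frac{d\omega}{g}\,|\hat\Theta(\nu-\omega)|\,\|D(\omega,\nu-\omega)\|^2 .
\]
Integrating over $\nu$ with (\ref{mixture}) and (\ref{lorentz}) gives $\|Y\|_{\mathbb R}\le\|h\|_I\int B\,dm$. Splitting the $u$ integral at $u=W/\pi$, we find
\[
\int B\,dm\le2\rho_a\,{\rm arsinh}(WT/\pi)+2\rho_a+\sqrt5\,\pi\rho_a\le2\rho_a\,\ell(T).
\]
This proves (\ref{log}).

\subsection{Finite resolution}

The actual solution of (\ref{row}) is
\[
\mathbf p(t)=\mathbf p(t_1)U_\omega(t_1,t)+\int_{t_1}^tdt'\;\mathbf r(t')U_\omega(t',t).
\]
For each $t'$, the integrand is a solution of the homogeneous equation on $[t',t_2]$ with norm at most $\epsilon g$. We apply (\ref{planch}) and (\ref{log}) to it and integrate over $t'$. Let $Q_a$ denote (\ref{Q}) for the actual solution, so that $\|Q_a(t,t)\|=\|\Sigma_a^-\Psi(t)\|$. We obtain
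\begin{align}
\|Q_a(\cdot,t_1)\|_{\mathbb R}&\le A\rho_a,\label{Ra}\\
\|Q_a(\cdot,t_2)-Q_a(\cdot,t_1)\|_{\mathbb R}&\le2\pi\rho_a\|h_a\|_I+\epsilon TA\rho_a,\label{Rb}\\
\|Q_a(t,t)-Q_a(t,t_1)\|_I&\le2\rho_a(1+\epsilon T)\,\ell(T)\,\|h_a\|_I+\epsilon TA\rho_a .\label{Rc}
\end{align}

\section{Evolution of the flavor asymmetry}

The strength of the feedback over a time $T$ is measured by the increasing function
\be
q(T)=\lambda\,(1+\epsilon T)\,[5+\ln(1+WT)] .
\ee

\subsection{Arbitrary states and arbitrary times}

Add (\ref{Ra}) and (\ref{Rc}), sum over the bundles and use (\ref{feedback}). For any interval $I$ of length $T$,
\be\label{closed}
X(I)\le(1+\epsilon T)A\rho+q(T)\,X(I).
\ee
Since $X(I)$ is finite, we can solve for it when $q(T)<1$.

\vspace{2mm}
\noindent\textbf{Result 1.} \emph{If $q(T)<1$, then for every state and every $t_0$}
\be\label{res1}
\overline C[t_0,t_0+T]\le\frac{1+\epsilon T}{1-q(T)}\;\rho\,\sqrt{\frac{4\pi W}T}\;.
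\ee

This is a many-body smoothing estimate in the sense of Kato \cite{kato}, on a finite window. A time average is necessary, because one can always choose a state that is fully coherent at a given instant.

\subsection{Product states: the power law}

Now let the initial density matrix be a product over modes. Let $\mathcal V_a$ be the total variation in $\omega$ of $\langle\vec P_a(\omega)\rangle$ at $t=0$, and let $\mathcal V=\sum_a\mathcal V_a$. Sharp Fermi surfaces are allowed, since they contribute finite jumps.

We need to know how much of the signal at late times can be prepared at early times. Consider the column vector
\[
\Xi(s,t)=\int d\omega\,e^{-i\omega s}\,\mathbf p(\omega,t)^\dagger\Psi .
\]
Because $p_3^\dagger=p_1$, its third component is $Q_a(t+s,t)/\sqrt2$.

At $t=0$ we have $\|\Xi\|^2=\sum_c\|\int e^{-i\omega s}P^c_a\Psi\,d\omega\|^2$. Split each spin into its mean and its fluctuation. The mean part is bounded by an integration by parts. The fluctuations of different modes are orthogonal, and each enters with a coefficient of modulus at most one. Therefore
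\be\label{initial}
\|\Xi(s,0)\|\le\frac{\mathcal V_a}s+\sqrt{3N_a},\qquad s>0 .
\ee

The adjoint of (\ref{row}) is the transport equation
\[
\partial_t\Xi+K\partial_s\Xi=i\mathcal F\,\Xi+\int d\omega\,e^{-i\omega s}\,\mathbf r^\dagger\Psi .
\]
The self-adjoint $\mathcal F$ drops out of $\partial_t\|\Xi\|^2$, and the flux obeys $|\langle\Xi,K\Xi\rangle|\le\|\Xi\|^2$. The source has norm at most $\epsilon A\rho_a/\sqrt2$ in $L^2(ds)$. Hence the $L^2$ norm of $\Xi$ on an interval that shrinks with unit speed at both ends grows at most at the rate $\epsilon A\rho_a/\sqrt2$.

During the time $t/4$ the interval $[t/2,2t]$ shrinks to $[3t/4,7t/4]$. With (\ref{initial}) and $\sum_a\sqrt{N_a}\le\sqrt{MN}$, this gives
\be\label{early}
\sum_a\|Q_a(\cdot,t/4)\|_{[t,2t]}\le\sqrt{\frac3t}\;\mathcal V+3\sqrt{MNt}+\frac{\epsilon t}4A\rho .
\ee
Add (\ref{Rb}) on $[t/4,t]$ and (\ref{Rc}) on $[t,2t]$, and use (\ref{feedback}):
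\be\label{recursion}
[1-q(t)]\,X([t,2t])\le\sqrt{\frac3t}\;\mathcal V+3\sqrt{MNt}+2\epsilon tA\rho+\pi\lambda\,X([t/4,t]).
\ee

Let $S=\sup_{0<\tau\le t}\sqrt\tau\,X([\tau,2\tau])$, which is finite. Splitting $[\tau/4,\tau]$ at $\tau/2$ shows that $\sqrt\tau\,X([\tau/4,\tau])\le(2+\sqrt2)S$. Write (\ref{recursion}) at time $\tau$, multiply by $\sqrt\tau$ and take the supremum. As $q$ increases and $(2+\sqrt2)\pi<11$,
\[
[1-q(t)-11\lambda]\,S\le\sqrt3\,\mathcal V+3t\sqrt{MN}+2\epsilon t^{3/2}A\rho .
\]
Finally, $\overline C[t,2t]\le S/t$.

\vspace{2mm}
\noindent\textbf{Result 2.} \emph{For a product initial state, if $q(t)+11\lambda<1$, then}
\be\label{res2}
\overline C[t,2t]\le\frac1{1-q(t)-11\lambda}\left[\frac{\sqrt3\,\mathcal V}t+3\sqrt{MN}+4\epsilon\rho\sqrt{\pi Wt}\,\right].
\ee

The first term is the power law. The second is quantum shot noise, and the third comes from the finite resolution.

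\subsection{Cold degenerate case}

Take the initial state of ref.~\cite{BH}: two Fermi seas with $k_F\equiv k_F^e>k_F^\mu$, here of left-handed neutrinos in a periodic box with the zero mode omitted. We choose $\Delta M^2>0$. The singly occupied modes are the electron neutrinos between the two Fermi surfaces, so $N=\Delta N(0)$. In this shell the continuum spectrum is
\[
\frac{dN}{d\omega}=\frac{Vk^4}{\pi^2\Delta M^2}.
\]
It jumps from zero to its maximum at $\omega=1/t_s$ and then decreases to zero.

Fix a division of the sphere and the bin width, and let $V\to\infty$. By lattice point counting, $g_a/V$ and $|\langle\vec P_a\rangle|/V$ converge to the bin averages of $V^{-1}dN/d\omega$, times the fraction of solid angle in the bundle. The number of modes above a frequency $\bar\omega$ is $\mathcal O(V\bar\omega^{-3})$, so maxima, integrals and variations also converge. Moreover $\sqrt{MN}/N\to0$, and isotropy gives $\sum_a\rho_a\mathbf u_a=\mathcal O(\alpha\rho)$.

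Next let $\alpha,\delta\to0$. Then $\epsilon\to0$, $\mathcal V/\rho\to2$ and $\rho W/N\to1$, while $\lambda$ and $W$ tend to
\be\label{cold}
\lambda=\frac{2\sqrt2\,G_Fk_F^4}{\pi^2\Delta M^2},
\qquad W=\frac{1-(k_F^\mu/k_F)^3}{3t_s}.
\ee

Let $\mathcal D[I]$ be the rms value of $\Delta N(t)/\Delta N(0)-\cos^22\theta$ on $I$. Eqns.~(\ref{asym}), (\ref{res2}) and (\ref{res1}) give the following.

\vspace{2mm}
\noindent\textbf{Result 3.} \emph{For the degenerate gas, whenever the denominators are positive,}
\begin{align}
\limsup_{V\to\infty}\ \mathcal D[t,2t]&\le\frac{2\sqrt3\,|\sin2\theta|}{Wt\,\{1-\lambda[16+\ln(1+Wt)]\}},\label{tail}\\
\limsup_{V\to\infty}\ \sup_{t_0}\ \mathcal D[t_0,t_0+T]&\le\frac{2\sqrt\pi\,|\sin2\theta|}{\sqrt{WT}\,\{1-\lambda[5+\ln(1+WT)]\}}.\label{window}
\end{align}
\emph{If $\lambda\le1/8$, the choice $1+WT=e^{1/\lambda-7}$ gives}
\be\label{floor}
\limsup_{V\to\infty}\ \sup_{t_0}\ \mathcal D[t_0,t_0+T]\le\frac{74\,|\sin2\theta|}\lambda\;e^{-1/(2\lambda)} .
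\ee

The supremum over $t_0$ is taken \emph{before} the limit $V\to\infty$. The bound therefore covers times at which mean field theory has failed, including times after thermalization. It also bounds the infinite time average, which is an average over such windows. The deviation of that average from $\cos^22\theta$ thus vanishes faster than any power of $G_F$.

For $\Delta M^2=7\times10^{-5}\,{\rm eV}^2$ we have $\lambda\simeq(k_F/68\,{\rm keV})^4$. At $k_F=20\,{\rm keV}$ the factor in braces in (\ref{tail}) exceeds $1/2$ up to $Wt=10^{21}$.

A hot flavor diagonal Fermi--Dirac ensemble is a mixture of product states, one for each choice of the singly occupied modes. Results 1 and 2 apply to each of them. In a large volume the typical density of modes is the one above for all $k$, multiplied by the probability $n^{(e)}+n^{(\mu)}-2n^{(e)}n^{(\mu)}$ of single occupation, and likewise for antineutrinos.

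\subsection{Optimality of the time scale}

The scale $e^{1/\lambda}$ is attained by the analog of the BCS state in Anderson's spin description \cite{anderson}. Take two opposite beams of $N/2$ modes each, at fixed $\mu$. In each beam let $\omega_j=\omega_0+\xi_j$, with the $\xi_j$ equally spaced and symmetric in $[-W/2,W/2]$. Here $\alpha=0$. In the limit $N\to\infty$ followed by $\delta\to0$, we have $\rho W/N\to1$ and $\lambda\to2\mu/W$.

Choose the product state with Bloch vectors
\be
\vec m_j=\frac{(\Delta_0,0,\xi_j)}{\sqrt{\Delta_0^2+\xi_j^2}},
\qquad\text{where}\quad \kappa\sum_j\frac1{\sqrt{\Delta_0^2+\xi_j^2}}=1 .
\ee
For large $N$ the gap equation has a solution, which tends to $\Delta_0=W/[2\sinh(1/\lambda)]$. The vectors turn through less than $\pi$ across the band, so $\mathcal V\le(2+\pi)\rho$ in the limit. The mean field on every mode is $(\Delta_0,0,0)$. The classical solution $\vec m_j(t)$ is therefore a rigid rotation about $\hat z$ with frequency $\omega_0$, and its transverse polarization per particle is $\Delta_0/\mu$.

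At fixed $t$ the quantum state follows this solution, by the usual Gronwall argument \cite{spohn}. Let
\[
d(t)=\sup_{|\vec w_j|\le1}\Big\|\frac1N\sum_j\vec w_j\cdot\big(\vec\sigma_j(t)-\vec m_j(t)\big)\Psi\Big\|,
\qquad d(0)\le N^{-1/2}.
\]
If $\vec w_j$ precesses in the classical field, the time derivative of $\vec w_j\cdot(\vec\sigma_j-\vec m_j)$ is
\[
(\vec\sigma_j\times\vec w_j)\cdot\kappa\sum_kJ_{jk}(\vec\sigma_k-\vec m_k).
\]
Acting on $\Psi$, this has norm at most $6\mu\,d(t)$. Hence $d(t)\le N^{-1/2}e^{6\mu t}$.

\vspace{2mm}
\noindent\textbf{Result 4.} \emph{For every $\lambda>0$ there are product states with $\mathcal V\le(2+\pi)\rho$ in the limit above, such that on every bounded interval $I$}
\be\label{bcs}
\lim_{N\to\infty}\frac{\overline C[I]}N=\frac1{\lambda\sinh(1/\lambda)}\ \ge\ \frac2\lambda\,e^{-1/\lambda}.
\ee

For these states, with $\lambda\le1/18$ and $1+Wt=e^{1/\lambda-17}$, Result 2 bounds the left side by $\sqrt3(2+\pi)/(\lambda Wt)$. This exceeds (\ref{bcs}) by a factor that is bounded independently of $\lambda$. Since (\ref{bcs}) does not decay, no bound ${\rm const}/(\lambda Wt)$ can hold when $Wt\,e^{-1/\lambda}$ is large. The range of Result 2, and its value at the end of that range, are thus optimal up to numerical factors. Eqn.~(\ref{bcs}) also shows that an exponentially small remainder cannot be avoided in a bound for all states.

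\section{Distribution functions}

Interactions can exchange mass eigenstates between modes without changing the total asymmetry. The same estimates limit the rate of this exchange.

Assume $q(T)<1$, and let $X_*=(1+\epsilon T)A\rho/[1-q(T)]$. For real weights $|w_j|\le1$, replace $\vec\sigma_j$ by $w_j\vec\sigma_j$ in the definition of $\vec P_a$. The new vector obeys (\ref{bloch}) with the same field $\vec F_a$. Its norm is at most $\sqrt3\,g_a$, and its remainder has norm at most $\epsilon g_a$. Section III applies to this vector divided by $\sqrt3$. With (\ref{closed}), on any interval $I$ of length $T$,
\be\label{weighted}
\Big\|\sum_jw_j\sigma_j^-\Psi(\cdot)\Big\|_I\le\sqrt3\,\big[(1+\epsilon T)A\rho+q(T)X(I)\big]\le\sqrt3\,X_* .
\ee

The exact equation for the occupation numbers is
\[
\frac d{dt}\sum_jw_j\langle\sigma_j^z\rangle=-\kappa\,{\rm Im}\sum_{j,k}w_jJ_{jk}\,\langle\sigma_k^+\sigma_j^-\rangle .
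\]
The kernel $J_{jk}$ is a sum of four products of weights bounded by one. By (\ref{weighted}) and the Schwarz inequality, the weighted sum changes by at most $12\kappa X_*^2$ within one window. Cover $[0,t]$ by at most $1+t/T$ windows, and choose $w_j$ to be the sign of the total change of $\langle\sigma_j^z\rangle$.

\vspace{2mm}
\noindent\textbf{Result 5.} \emph{If $q(T)<1$, then for every state and all $t>0$}
\be\label{res5}
\sum_j\big|\langle\sigma_j^z\rangle_t-\langle\sigma_j^z\rangle_0\big|
\le48\pi\,\kappa\rho^2W\left(\frac{1+\epsilon T}{1-q(T)}\right)^2\left(1+\frac tT\right).
\ee

As an example, take $M$ beams with $\sum_a\mathbf u_a=0$, each with $N/M$ frequencies of spacing $\delta=MW/N$. Then $\alpha=0$, $\rho=\sqrt3N/W$ and $\lambda=2\sqrt3\,\mu/W$. Choose $T=1/(2\delta)$, so that $\epsilon T=1$. If $14\mu(5+\ln N)\le W$, then $q(T)\le1/2$. Results 1 and 5 become
\be
\overline C[t_0,t_0+T]=\mathcal O(\sqrt{MN}),
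\qquad \frac1N\sum_j\big|\langle\sigma_j^z\rangle_t-\langle\sigma_j^z\rangle_0\big|=\mathcal O\Big(\frac\mu W+\frac{M\mu t}N\Big),
\ee
with numerical constants. For fixed $M$ the averaged coherence stays at the shot noise level at all times. For large $N$, a change of order one in the spectrum takes a time at least of order $N/(M\mu)$. This is much longer than the scales $\sqrt N/\mu$ and $\mu^{-1}\ln N$ found in models without a broad spectrum \cite{FL,roggero}.

\section{Inhomogeneous gas: kinetic description}

Spatial variations are usually described by the mean field kinetic equation \cite{sigl} for the polarization density $\vec P(t,\mathbf x,\omega,\mathbf v)$,
\be\label{kinetic}
(\partial_t+\mathbf v\cdot\nabla)\vec P=(\omega\hat z+\vec F)\times\vec P,
\qquad \vec F=\sqrt2G_F\int d\omega'\,d\mathbf v'\,(1-\mathbf v\cdot\mathbf v')\,\vec P(t,\mathbf x,\omega',\mathbf v').
\ee
Consider a solution in a periodic box that is continuous in $(t,\mathbf x)$. Suppose that initially $|\vec P|\le g_{\mathbf v}(\omega)\le\rho_{\mathbf v}$, with $\int g_{\mathbf v}\,d\omega\le\rho_{\mathbf v}W$ and $\rho=\int\rho_{\mathbf v}\,d\mathbf v<\infty$. The bound on $|\vec P|$ persists, because $|\vec P|$ is constant along trajectories. Define
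\[
\lambda=2\sqrt2G_F\sup_{\mathbf v'}\int d\mathbf v\,\rho_{\mathbf v}(1-\mathbf v\cdot\mathbf v'),
\qquad \mathcal V=\int d\mathbf v\,\sup_{\mathbf x}{\rm Var}_\omega\vec P(0,\mathbf x,\cdot,\mathbf v),
\]
where Var is the total variation. Let $C(t)^2$ be the spatial average of $|\int P^-d\omega\,d\mathbf v|^2$.

Fix $\mathbf v$, and evaluate $\vec P$ and $\vec F$ on the trajectories $\mathbf x+\mathbf vt$. Multiply $P^\mp$ and $F^\mp$ by $\exp(\pm i\int_0^tF^zdt')$. Regard these functions of $\mathbf x$ as multiplication operators on $L^2$ of the box, and let $\Psi$ be the normalized constant function. They obey (\ref{row}) with $\mathbf r=0$.

The $L^2$ norm is translation invariant, so (\ref{feedback}) holds with integrals over $\mathbf v$ in place of sums over bundles. The bound (\ref{initial}) holds without its noise term. The arguments of sections III, IV A and IV B then apply without change.

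\vspace{2mm}
\noindent\textbf{Result 6.} \emph{Every such solution of (\ref{kinetic}) obeys (\ref{res1}) and (\ref{res2}), under the same conditions on $q$, with $\epsilon=0$ and without the term $3\sqrt{MN}$.}
\vspace{2mm}

No stability condition is assumed, and the constants do not involve spatial gradients. At weak coupling, flavor instabilities of any wavelength can therefore sustain only an exponentially small coherence between mass eigenstates.

\section{Conclusions and discussion}

We have proved that the dephasing of the flavor asymmetry found in ref.~\cite{BH} persists in the quantum theory of forward scattering at low density.

\begin{itemize}
\item The $1/t$ law holds as an rms bound until a time of the order of the inverse BCS gap, $W^{-1}e^{1/\lambda}$. There are product states that stop dephasing at that time.

\item The asymptotic value $\Delta N(0)\cos^22\theta$ holds at all later times, up to a correction that is smaller than any power of $G_F$. Neither entanglement nor thermalization under (\ref{H}) can change this.

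\item Both statements follow from the response bound (\ref{log}). It also limits the relaxation of the spectrum and the coherence in an inhomogeneous gas.
\end{itemize}

The results concern two flavors, without a charged lepton background and without non-forward collisions \cite{CSY}. In a real gas they apply before collisions become important. They require small $\lambda$, and so do not cover supernova cores. Some restriction on $\lambda$ is necessary by (\ref{bcs}), but our numerical constants are not optimized.

Two questions remain open. First, the largest coherence per particle that can be sustained over long windows lies between the orders $\lambda^{-1}e^{-1/\lambda}$ and $\lambda^{-1}e^{-1/(2\lambda)}$, and we have not determined its exponent. The two Fermi seas may well dephase further than this worst case. Second, the sum rule (\ref{sumrule}) uses the fact that $P^-$ corresponds to an extreme eigenvalue of $K$. For three flavors this is true only of the coherence with the largest mass splitting, so an additional argument is needed.

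\end{document}
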